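# Inner products of higher Deligne–Lusztig characters by counting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Z. Chen's inner product formula for the representations $R^\theta_{T,U,b}$ of a reductive group over a finite quotient of a discrete valuation ring. The inner product is an $\ell$-adic limit of traces on the group algebras of the finite groups $G^{F^n}$. A commutator calculation reduces each trace to a sum over the Weyl group, and counting torus orbits evaluates it modulo $(q^n-1)/2$. The proof treats all $b$ and all residue characteristics at once, and assumes no earlier case of the formula.

## 1. The theorem

Let $\mathcal O$ be a complete discrete valuation ring with uniformiser $\pi$ and residue field $\mathbb F_q$ of characteristic $p$. Fix $r\ge1$ and a prime $\ell\ne p$. Let $\mathbb G$ be a connected reductive group over $\mathcal O/\pi^r$, and let $A_n$ be the unramified extension of $\mathcal O/\pi^r$ of degree $n$. The Greenberg functor makes $G=\mathbb G(\mathcal O^{\rm ur}/\pi^r)$ a connected algebraic group over $\overline{\mathbb F}_q$, with a Frobenius $F$ such that $G^{F^n}=\mathbb G(A_n)$. Put $L(x)=x^{-1}F(x)$. A superscript $i$, as in $G^i$, denotes the kernel of reduction modulo $\pi^i$.

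Let $T\subset G$ be the group of points of an $F$-stable maximal torus, with roots $\Phi$, normaliser $N$ and Weyl group $W=N/T$. By a *radical* we mean the group of points $U$ of the unipotent radical of a Borel subgroup containing this torus. Its opposite is $U^-$. Call a subgroup of $G$ *admissible* if it has the form
$$U^{r-b,b}=U^{r-b}(U^-)^b$$
for a radical $U$ and an integer $0\le b\le r$. Radicals are admissible.

For admissible $V$, the group $G^F\times T^F$ acts on $L^{-1}(V)$ by $x\mapsto gxt$. A character $\theta$ of $T^F$ thus gives a virtual character of $G^F$,
$$R_V^\theta=\sum_i(-1)^iH^i_c(L^{-1}(V),\overline{\mathbb Q}_\ell)_\theta .$$

Let $\mathrm{Nm}(t)=tF(t)\cdots F^{n-1}(t)$. For $r\ge2$, the character $\theta$ is *regular* if $\theta\circ\mathrm{Nm}$ is non-trivial on $\check\alpha(1+\pi^{r-1}A_n)$ for every $\alpha\in\Phi$. Here $A_n$ splits the torus, and the choice of $n$ is immaterial ([L2, 1.5], [St, 2.8]; see also the remark in §6). For $r=1$ we impose no condition on $\theta$.

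**Theorem.** *Let $V$ be admissible and let $V'$ be a radical. Let $\theta,\theta'$ be characters of $T^F$, with $\theta$ regular. Then*
$$\langle R_V^\theta,R_{V'}^{\theta'}\rangle_{G^F}=\#\{w\in W^F:\theta\circ w=\theta'\}.$$

Taking $V=F(U^{r-b,b})=(FU)^{r-b,b}$, $V'=FU$ and $\theta'=\theta$ gives Chen's theorem [Che, Theorem 2.4]:
$$\langle R^\theta_{T,U,b},R^\theta_{T,U}\rangle=\#\mathrm{Stab}_{W^F}(\theta)\qquad(0\le b\le r).$$
In particular, this inner product is $1$ when $\theta$ is also in general position.

### Previous work

The case $r=1$ is due to Deligne and Lusztig [DL, 6.8]. The cases $b=0,r$ are due to Lusztig [L2] and Stasinski [St], and the case $b=r/2$ to Chen and Stasinski [CS1]. Chan [Cha], Nie [N] and Liu–Nie–Yu [LNY] prove related formulas for parahoric subgroups and more general characters, under hypotheses on $p$, the torus or the Borel subgroup.

The only proof for all $b$ that I know is Chen's, which quotes the earlier cases. Following Lusztig, it expresses the inner product as an equivariant Euler characteristic of a variety $\Sigma=\{(x,x',y):xF(y)=yx'\}$. It then stratifies auxiliary fibrations over the Bruhat pieces of $\Sigma$. The strata are handled by torus localisation and by explicit connected families of automorphisms, with separate cases according to the congruence level.

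### What is new

The contribution is the proof. It uses cohomology only through the trace formula, and everything after that takes place in a finite group. There is no variety $\Sigma$, stratification, homotopy argument or localisation theorem, and no division into ranges of $b$ or of the level. A short supplement (§6) shows that $R^\theta_{T,U,b}$ is independent of $b$.

The ingredients have the following precedents.

- Section 3 is a Shintani descent computation, modelled on those for $r=1$ in [L1] and [DM]. Recovering Euler characteristics from point counts is a standard principle; see [Se].
- The commutator in §4 is Lusztig's [L2, 1.6–1.7]. We organise it by a Moy–Prasad filtration [MP] at a generic point. Linear orders on affine roots are also used in [LNY], and related support arguments occur in [R] and [BC].
- The orbit count in §5 is a finite analogue of the torus action in [DL, §6].

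## 2. Standard facts and notation

**Lang's theorem.** For $H=G$ or $T$, the map $x\mapsto x^{-1}F^n(x)$ is onto $H$, and its fibres are the cosets $H^{F^n}x$. In particular, we can choose representatives $\dot w\in N$ of the elements $w\in W$ so that $F(\dot w)=\dot w$ whenever $w\in W^F$.

**Root subgroups** [SGA3, XX, XXII]. A radical $U$ is the product of its root subgroups $U_\alpha=\{u_\alpha(x)\}$ in any order, with uniqueness of expression. The product map $U\times T\times U^-\to G$ is injective, $G^1=U^1T^1(U^-)^1$, and $[G^i,G^j]\subset G^{i+j}$. With $[g,g']=gg'g^{-1}g'^{-1}$ and the usual normalisation of the $u_\alpha$,
$$[t,u_\alpha(x)]=u_\alpha((\alpha(t)-1)x)\qquad(t\in T),\tag{1}$$
$$[u_\alpha(x),u_\beta(x')]=\prod_{j,j'\ge1}u_{j\alpha+j'\beta}(C_{\alpha\beta jj'}\,x^jx'^{j'})\qquad(\beta\ne-\alpha),\tag{2}$$
$$[u_\alpha(x),u_{-\alpha}(x')]=u_{-\alpha}(xx'^2/c)\,\check\alpha(c)\,u_\alpha(-x^2x'/c)\qquad(\pi\mid xx'),\tag{3}$$
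where $c=1+xx'+(xx')^2$. Formula (3) is a matrix identity in $\mathrm{SL}_2$.

The two factors of $U^{r-b,b}$ commute. So an admissible group is a product $V=\prod_\alpha U_\alpha^{f(\alpha)}$, in any order and with uniqueness of expression, where $f(\alpha)+f(-\alpha)=r$. Hence
$$U_\alpha^i\not\subset V\ \Longrightarrow\ U_{-\alpha}^{r-1-i}\subset V.\tag{4}$$
Comparing $T$-components in $UTU^-$ also gives
$$TV\cap V''\subset V\qquad\text{for admissible }V,V''.\tag{5}$$

**The limit.** Fix $a$ such that the torus splits over $A_a$ and all $u_\alpha$ and $\dot w$ are defined over $A_a$. Let $n$ run through the factorials divisible by $a$, and put
$$\sigma=F^n,\qquad Q=q^n,\qquad A=A_n,\qquad\Gamma=G^\sigma .$$
All limits are $\ell$-adic, as $n\to\infty$. For example, $Q\to1$.

**The trace formula** [DL, 3.3 and its proof]. Let $X\subset G$ be a closed $F^a$-stable subvariety, and let $\phi$ be an automorphism of $X$ of finite order commuting with $F^a$. Then $|X^{\phi\sigma}|$ is the alternating trace of $\phi\sigma$ on $H_c^*(X)$. The alternating trace $\mathcal L(\phi)$ of $\phi$ is an integer, so $\mathcal L(\phi^{-1})=\mathcal L(\phi)$.

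Now $F^a$ acts invertibly on the finitely generated module $H^i_c(X,\mathbb Z_\ell)$, so it has finite order modulo each power of $\ell$. Thus $\sigma$ tends to the identity on cohomology, and
$$\mathcal L(\phi)=\lim|X^{\phi\sigma}|.\tag{6}$$

**Idempotents.** For $z\in G$,
$$z\sigma(z)^{-1}\in G^F\iff L(z)\in\Gamma,\tag{7}$$
because both sides say that $L(z)=L(\sigma z)$. For $s\in T$ we have $\mathrm{Nm}(L(s))=\sigma(s)s^{-1}$. By (7) and Lang's theorem, $\mathrm{Nm}\colon T^\sigma\to T^F$ is therefore onto.

Put $P=TV$ and $\chi=\theta\circ\mathrm{Nm}$. Then $\chi$ is an $F$-invariant character of $T^\sigma$, which we extend to $P^\sigma$ trivially on $V^\sigma$. In $\overline{\mathbb Q}_\ell[\Gamma]$ define
$$e=\frac1{|P^\sigma|}\sum_{\gamma\in P^\sigma}\chi(\gamma)^{-1}\gamma,\qquad e_K=\frac1{|K|}\sum_{\gamma\in K}\gamma\quad(K\le\Gamma).$$
Thus $e\gamma=\gamma e=\chi(\gamma)e$ for $\gamma\in P^\sigma$. Write $e(\gamma)$ for the coefficient of $\gamma\in\Gamma$ in $e$. Define $P',\chi',e'$ in the same way from $V',\theta'$. Finally, let $\Psi_n$ be the linear operator on $\overline{\mathbb Q}_\ell[\Gamma]$ given by
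$$\Psi_n(y)=|V^\sigma|\,|V'^\sigma|\;e\,F(y)\,e'\qquad(y\in\Gamma).$$

## 3. The inner product is a limit of traces

**Proposition 1.** *For any admissible $V,V'$ and any $\theta,\theta'$,*
$$\langle R_V^\theta,R_{V'}^{\theta'}\rangle=\lim\operatorname{tr}\Psi_n .$$

*Proof.* Let $g\in G^F$. By (6), $R_V^\theta(g)$ is the limit of
$$R_n(g)=\frac1{|T^F|}\sum_{(x,t)}\theta(t)^{-1},$$
summed over the pairs $(x,t)\in L^{-1}(V)\times T^F$ with $g\sigma(x)t=x$.

Each $t$ equals $\sigma(s)s^{-1}$ for exactly $|T^\sigma|$ elements $s\in T$. Put $z=xs$. The equation becomes $z\sigma(z)^{-1}=g$, and $L(z)\in VL(s)$. So $L(z)\in P^\sigma$ by (7), and $\chi(L(z))=\theta(t)$. Conversely, suppose $z\sigma(z)^{-1}=g$ and $L(z)\in V\tau$ with $\tau\in T^\sigma$. Then $z$ arises from exactly $|T^F|$ triples $(x,t,s)$, one for each solution $s\in T$ of $L(s)=\tau$. Hence
$$R_n(g)=|V^\sigma|\sum_{z\sigma(z)^{-1}=g}e(L(z)).$$
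Since $\mathcal L(\phi^{-1})=\mathcal L(\phi)$, the same computation gives
$$R_{V'}^{\theta'}(g^{-1})=R_{V'}^{\theta'^{-1}}(g)=\lim\ |V'^\sigma|\sum_{z'\sigma(z')^{-1}=g}e'(L(z')^{-1}).$$

Multiply these expressions and average over $g\in G^F$. For a given $z$, the possible $z'$ are the elements $zy$ with $y\in\Gamma$, and $L(zy)=y^{-1}L(z)F(y)$. By (7) and Lang's theorem, as $g$ and $z$ vary, $\gamma=L(z)$ takes each value in $\Gamma$ exactly $|G^F|$ times. So the inner product is the limit of
$$|V^\sigma|\,|V'^\sigma|\sum_{y\in\Gamma}\ \sum_{\gamma\in\Gamma}e(\gamma)\,e'\big(F(y)^{-1}\gamma^{-1}y\big).$$
The inner sum is the coefficient of $y$ in $eF(y)e'$, so this expression is $\operatorname{tr}\Psi_n$. ∎

*From now on we work inside $\Gamma$, and write $T,N,U,V,P,\dots$ for the groups of $\sigma$-fixed points.*

## 4. Only Weyl group elements contribute

Assume that $\theta$ is regular. Choose any radical $U$ with $U^{r-1}\subset V$. One exists because $U^{r-b,b}$ contains $U^{r-1}$ if $b\ge1$, and equals $U^-$ if $b=0$.

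Choose a linear form $h$ on $\mathbb R\Phi$ that is positive on the roots of $U$, is injective on $\Phi$, and satisfies $|h|<\frac12$ on $\Phi$. Give $U_\alpha^i$ the *depth* $i+h(\alpha)$, and give $T^i$ the depth $i$. These depths are pairwise distinct. For $d>0$, let $J_d$ be the subgroup generated by the groups of depth $\ge d$. For $d\geq 0$, let $J_{d+}$ be generated by those of depth $>d$. Then
$$J:=J_{0+}=U\Gamma^1,\qquad J_{(r-1)+}=U^{r-1}\subset V.$$

By (1)–(3), the commutator of generators of depths $d,d'>0$ lies in $J_{d+d'}$. It follows first that each $J_d$ is normal in $J$, and then that
$$[J_d,J_{d'}]\subset J_{d+d'}.\tag{8}$$

**Lemma 2.** *Let $k=u_\alpha(x)$ with $x\in\pi^iA^\times$ and $d=i+h(\alpha)>0$. Suppose $k\notin V$, and put $K=U_{-\alpha}^{r-1-i}$. Then $e\,y\,e_K=0$ for all $y\in kJ_{d+}$.*

*Proof.* Since $k\notin J_{(r-1)+}$ and $d\notin\mathbb Z$, we have $0<d<r-1$. So $r\ge2$, and $K$ has positive depth $r-1-d$. Also $K\subset V$ by (4).

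Let $\xi=u_{-\alpha}(x')\in K$. Then $xx'\in\pi^{r-1}A$, so $(xx')^2=0$. By (8), $\xi$ commutes with $J_{d+}$ modulo $J_{(r-1)+}$. Together with (3), this gives
$$[y,\xi]\equiv[k,\xi]\equiv\check\alpha(1+xx')\pmod{J_{(r-1)+}}.$$
Now $y\xi=[y,\xi]\,\xi\,y$, and both $\xi$ and $J_{(r-1)+}$ lie in $V$. Therefore
$$e\,y\,e_K=e\,y\,\xi\,e_K=\chi(\check\alpha(1+xx'))\;e\,y\,e_K .$$
As $\xi$ varies, $xx'$ runs through $\pi^{r-1}A$. By regularity, the scalar differs from $1$ for some $\xi$. ∎

**Lemma 3.** *Let $V''$ be admissible and let $y\in J$. If $e\,y\,e_{V''}\ne0$, then $y\in PV''$.*

*Proof.* Suppose not, so that $1\notin PyV''$. The non-vanishing of $e\,y\,e_{V''}$ depends only on this double coset. So we may assume $y\in J_d$, where $d$ is the largest depth for which $J_d$ meets $PyV''$.

Then $y\in kJ_{d+}=J_{d+}k$ for some $k$ in the group of depth $d$. By maximality of $d$, the element $k$ lies in none of $P$, $V''$ and $J_{d+}$. In particular $k\notin T$, and $k=u_\alpha(x)$ satisfies the hypotheses of Lemma 2. Since $k\notin V''$, (4) gives $K\subset V''$. Hence $e\,y\,e_{V''}=e\,y\,e_K\,e_{V''}=0$, a contradiction. ∎

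Now let $V'$ be a radical, as in the Theorem. By the Bruhat decomposition modulo $\pi$, each $y\in\Gamma$ can be written as $z\dot wv'$ with $z\in J$, $w\in W$ and $v'\in V'$. With $V''=\dot wV'\dot w^{-1}$ we have $e\,y\,e'=(e\,z\,e_{V''})\,\dot w\,e'$. If this is non-zero, Lemma 3 gives $z\in PV''$, so $y\in P\dot wV'$. We have proved:
$$e\,y\,e'=0\quad\text{for all }y\in\Gamma\setminus PNP'.\tag{9}$$

## 5. The trace modulo $(Q-1)/2$

Let $\Lambda$ be the valuation ring of $\overline{\mathbb Q}_\ell$.

**Proposition 4.** *If $V,V'$ are admissible and (9) holds, then*
$$\operatorname{tr}\Psi_n\equiv\#\{w\in W^F:\theta\circ w=\theta'\}\pmod{\tfrac{Q-1}2\Lambda}.$$

*Proof.* The image of $\Psi_n$ lies in $M=e\,\overline{\mathbb Q}_\ell[\Gamma]\,e'$, so we may compute the trace on $M$.

*A basis.* By (9), the elements $m_w=e\dot we'$ span $M$. Put $S=\{w\in W:\chi\circ w=\chi'\text{ on }T\}$. Moving elements of $T$ across $\dot w$ shows that $m_w=0$ for $w\notin S$.

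For $w\in S$ we have $m_w=e\,e_{V''}\,\dot w$, where $V''=\dot wV'\dot w^{-1}$. This is non-zero, because by (5) the coefficient of $1$ in $e\,e_{V''}$ is $|P\cap V''|/(|P||V''|)$. The double cosets $P\dot wP'$ are disjoint, by the Bruhat decomposition modulo $\pi$. So $(m_w)_{w\in S}$ is a basis of $M$. By (9), its $\Lambda$-span $M_0$ contains $e\,y\,e'$ for every $y\in\Gamma$.

*The matrix.* Let $w\in S$. Since $\chi$ and $\chi'$ are $F$-invariant on $T$, we have $eF(e)=eF(e_V)$ and $F(e')e'=F(e_{V'})e'$. Hence
$$\Psi_n(m_w)=\sum_{(v,v')\in V\times V'}e\,F(v\dot wv')\,e'.$$
Let $t\in T$ act on the index set by
$$(v,v')\mapsto(tvt^{-1},\,t'v't'^{-1}),\qquad t'=\dot w^{-1}t\dot w .$$
This replaces $v\dot wv'$ by $t(v\dot wv')t'^{-1}$, and so multiplies the summand by $\chi(Ft)\chi'(Ft')^{-1}=1$. Thus the summand is constant on orbits.

A pair $(v,v')\ne(1,1)$ has a non-zero root coordinate, which $t$ multiplies by $\alpha(t)$ for some root $\alpha$. Its stabiliser therefore lies in the kernel of the map $T\to\mathbb F_Q^\times$, $t\mapsto\alpha(t)\bmod\pi$. The image of this map contains all squares, since $\alpha(\check\alpha(c))=c^2$. So the size of the orbit lies in $\frac{Q-1}2\mathbb Z$. Only the pair $(1,1)$ remains, and we get
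$$\Psi_n(m_w)\equiv e\,F(\dot w)\,e'\pmod{\tfrac{Q-1}2M_0}.$$

The right side is a multiple of $m_{F(w)}$, and it equals $m_w$ if $F(w)=w$. So the trace is congruent to $|S\cap W^F|$. Finally, each $w\in W^F$ commutes with the surjective map $\mathrm{Nm}$, so it lies in $S$ exactly when $\theta\circ w=\theta'$. ∎

**Proof of the Theorem.** By §4, (9) holds for every $n$ in our sequence. Since $(Q-1)/2\to0$, Propositions 1 and 4 give the formula. ∎

## 6. Complements

The Theorem does not depend on this section. The following equality is known for $b=0,r$ [L2, St], and for $b=\lceil r/2\rceil$ with $\theta$ strongly generic [CS1, CS2]. Nie [N] proves an analogue of the latter for parahoric subgroups, under conditions on $p$. I have not found the statement for all $b$ and $p$ in the literature.

**Corollary.** *If $\theta$ is regular, then $R^\theta_{T,U,b}=R^\theta_{T,U}$ for all $0\le b\le r$.*

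*Proof.* It suffices to show that $\langle R_V^\theta,R_V^\theta\rangle=\#\mathrm{Stab}_{W^F}(\theta)$ for every admissible $V$. The Theorem then shows that $R^\theta_{T,U,b}-R^\theta_{T,U}$ has norm $0$.

The Theorem covers radicals, so assume $0<b<r$. Then $V\subset\Gamma^1$ and $V$ contains every $U_\alpha^{r-1}$, so §4 applies with any radical $U$. By Propositions 1 and 4, we need only prove (9) with $e'=e$.

Suppose $e\,y\,e\ne0$. By the Bruhat decomposition, write $y=z\dot wu$ with $u\in U$ and $z\in(U\cap\dot wU^-\dot w^{-1})\Gamma^1$. Since $u$ normalises $U^{r-1}\subset V$, we have $e\,z\,e_H\ne0$ for $H=\dot wU^{r-1}\dot w^{-1}$.

If $z\notin\Gamma^1$, order its root factors modulo $\pi$ by increasing $h$ and take the first non-trivial one. This gives $z\in u_\alpha(x)J_{h(\alpha)+}$ with $x\in A^\times$ and $\alpha>0>w^{-1}\alpha$. Then $u_\alpha(x)\notin V$ and $U_{-\alpha}^{r-1}\subset H$, contradicting Lemma 2.

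So $z\in\Gamma^1$, and $y\dot w^{-1}\in(\dot wU\dot w^{-1})\Gamma^1$. Apply Lemma 3 to $y\dot w^{-1}$, with the radical $\dot wU\dot w^{-1}$ and with $V''=\dot wV\dot w^{-1}$. It gives $y\in P\dot wV$. ∎

**Remark on regularity.** Regularity is defined in [Che] through a group $\mathcal T^\alpha$. We have taken this to be the image of $1+\pi^{r-1}\mathcal O^{\rm ur}$ under $\check\alpha$, as is done in the proof of [Che, Lemma 3.5]. It equals the last congruence subgroup of the image torus of $\check\alpha$, unless $p=2$ and $\check\alpha$ is divisible by $2$ as a cocharacter.

In that case, defining regularity by the image torus would make the formula false. For $\mathrm{PGL}_2(\mathbb F_2[\pi]/\pi^2)$, the non-trivial character $\theta$ of the split torus extends to the whole group through the determinant. So $\langle R_{T,U}^\theta,R_{T,U}^\theta\rangle$ is the number of double cosets of a Borel subgroup, which is $3>|W|$.
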